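\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rS}{\mathrm{S}}

\newtheorem*{MTone}{The Main Theorem (First Statement)}
\newtheorem*{MTtwo}{The Main Theorem (Second Statement)}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}

\title{A Short Proof of the Matching Formula\\ for the Octahedron Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Speyer showed that each value of the octahedron recurrence, for an arbitrary surface of initial conditions, is a sum over the perfect matchings of a planar graph. We give a short proof of this theorem, with all of its face and edge variables. As in Speyer's first proof, we raise the initial surface one point at a time, but we never transform a graph or match an infinite one. We record a matching as a subset of one fixed finite set of grid edges, and we give a single formula for its exponents, valid at closed and open faces alike. The inductive step is then a table with three rows.
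\end{abstract}

\section{Historical Introduction}

The octahedron recurrence began as a rule for computing determinants and turned out to be a rule for counting matchings. We recall how this happened, describe the known proofs of the general formula, and say what we take from them.

\subsection{From Determinants to Matchings}

Dodgson \cite{Dodg} computed determinants by expressing each connected minor in terms of five smaller ones. Robbins and Rumsey \cite{RR} varied the sign and the starting values in his rule and found that it still produces Laurent polynomials. By the work of Elkies, Kuperberg, Larsen and Propp \cite{EKLP}, the terms of these polynomials are the perfect matchings of Aztec diamonds. If the starting values are placed on a tilted surface, the same rule produces the three-term Gale--Robinson sequences, among them Somos-4 and Somos-5. Fomin and Zelevinsky \cite{FZ} proved the Laurent property for general surfaces. Speyer \cite{Spe} then identified the terms with the matchings of an explicit graph, and so showed that every coefficient is $1$. This is the theorem we reprove.

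\subsection{Earlier Proofs}

Speyer gave two proofs. The first embeds the graph in an infinite completion and shows that a condition at infinity freezes all of the added part. It then raises the surface step by step. Each step applies urban renewal, removes the resulting vertices of degree two by a vertex splitting lemma, and recognizes the outcome as the graph of the new surface. The second proof divides the graph into nine regions and applies the condensation method of Kuo \cite{Kuo}; it is carried out with the face variables set to $1$.

Henriques \cite{Hen} adapted the first proof to a recurrence in a box, working with the planar dual and with tables of boundary corrections. Affolter, de Tili\`ere and Melotti \cite{ATM} follow the first proof for a related equation. Di Francesco \cite{DF} reaches the matchings through products of matrices, networks and nonintersecting paths. Bousquet-M\'elou, Propp and West \cite{BPW} treat the Gale--Robinson case by condensation. For generalizations see \cite{Vich} and \cite{Tau}.

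\subsection{The Present Proof}

The closest earlier arguments are Speyer's first proof and Henriques's version of it. From Speyer we take the truncation of the surface by a pyramid, the induction, the remark that a matching is determined by its weighted edges, and the extremal argument of Lemma~\ref{top}. The dual picture is the one Henriques uses. The identity behind Lemma~\ref{raise} is that of urban renewal, which is due to Kuperberg and Propp (see \cite{Propp}); the six-vertex form in which it appears here goes back to \cite{EKLP} and \cite{Ciucu}.

What we add is the sum $Z(g)$ of Section~\ref{admissible}. For every surface $g$ in the induction it runs over subsets of the \emph{same} finite set, with exponents given by one formula, (\ref{eps}). That formula includes terms for certain diagonals which are not edges of the graph. These terms vanish, so we may keep or drop them as we please, and a suitable choice makes the formula identical before and after a step. As a result we need no infinite completion, no proof that its outside is frozen, no vertex splitting and no identification of a transformed graph. Open faces are examined once, before the induction starts. The proof quotes no earlier result and relies on no figure.

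\section{Introduction and Terminology}

\subsection{The Recurrence}

Let $\LL=\{(n,i,j)\in\ZZ^3 : n+i+j \text{ is even}\}$. We call $u=(i,j)\in\ZZ^2$ a \emph{site} and write $(n,u)$ for $(n,i,j)$. East and north are the directions of increasing $i$ and $j$. Two sites at distance $1$ are \emph{neighbors}, and the segment joining them is a \emph{link}.

A \emph{surface} is a function $g\colon\ZZ^2\to\ZZ$ such that $(g(u),u)\in\LL$ for all $u$ and $|g(u)-g(v)|=1$ whenever $u$ and $v$ are neighbors. Fix a \emph{height function} $h$, that is, a surface with $h(i,j)+|i|+|j|\to\infty$ as $|i|+|j|\to\infty$. Put
\[
\II=\{(n,u)\in\LL : n=h(u)\},\qquad \UU=\{(n,u)\in\LL : n>h(u)\}.
\]
Take \emph{face variables} $x(u)$, one for each site, and \emph{edge variables} $a(i,j)$, $b(i,j)$, $c(i,j)$, $d(i,j)$ for $i+j$ odd. Define $f$ on $\II$ by $f(h(u),u)=x(u)$, and on $\UU$ by
\begin{equation}\label{rec}
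\begin{split}
f(n,i,j)\,f(n-2,i,j)={}& a(i+n-1,j)\,c(i-n+1,j)\,f(n-1,i,j+1)\,f(n-1,i,j-1)\\
+{}& b(i,j+n-1)\,d(i,j-n+1)\,f(n-1,i+1,j)\,f(n-1,i-1,j).
\end{split}
\end{equation}
The \emph{pyramid} of a point $P=(n_0,i_0,j_0)\in\UU$ is the surface
\[
p(i,j)=n_0-|i-i_0|-|j-j_0|,
\]
and $(i_0,j_0)$ is its \emph{apex}. Only finitely many points of $\UU$ lie on or below the pyramid, so the computation of $f(P)$ terminates. It involves no subtraction, so it never divides by zero.

\begin{MTone}[Speyer]
For $P\in\UU$, the value $f(P)$ is a Laurent polynomial whose nonzero coefficients all equal $1$. In each term, the face variables have exponents between $-1$ and $3$, and the edge variables have exponents $0$ or $1$.
\end{MTone}

\subsection{Plan of the Paper}

Section~\ref{graphs} defines Speyer's graphs and gives the precise form of the theorem. Section~\ref{examples} has two examples. The proof is in Section~\ref{proof}, and Section~\ref{final} contains two remarks on it.

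\section{Crosses and Wrenches}\label{graphs}

\subsection{The Graph of a Surface}

Let $g$ be a surface. A \emph{cell} is a unit square whose corners are sites. A diagonal of a cell is \emph{level} if $g$ has the same value at its two ends. If a diagonal is not level, the values at its ends differ by $2$, and both of the other corners take the middle value. So there are two kinds of cell. In a \emph{cross}, both diagonals are level. In a \emph{wrench}, $g$ is affine and exactly one diagonal is level; this \emph{wrench diagonal} cuts the cell into two triangles.

Draw all links and all wrench diagonals, and let $\GG(g)$ be the planar dual of the drawing. Its vertices are the crosses and the triangles, its edges are the links and the wrench diagonals, and its faces are the sites. An edge joins the two vertices of which it is a side, and it borders the two sites which are its ends.

The links are the weighted edges. Suppose that the lower end of a link $e$ is $(i,j)$, at height $n=g(i,j)$. The \emph{label} $y_g(e)$ is
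\[
a(i+n+1,j),\qquad b(i,j+n+1),\qquad c(i-n-1,j)\qquad\text{or}\qquad d(i,j-n-1),
\]
according as $e$ leaves that end to the east, north, west or south. Wrench diagonals carry no label.

\subsection{The Subgraphs $G_P$}

For $P\in\UU$ with pyramid $p$, put
\[
D=\{u : h(u)<p(u)\}.
\]
This is a finite set containing the apex. Let $G=G_P$ consist of the edges of $\GG(h)$ that border a site of $D$, together with their vertices. The sites of $D$ are the \emph{closed faces} of $G$. The other sites bordered by an edge of $G$ are its \emph{open faces}.

A \emph{matching} of $G$ is a set $M$ of edges covering each vertex exactly once. Suppose that a site $u$ is bordered by $k(u)$ edges of $G$, of which $\mu(u)$ lie in $M$. Set
\[
\epsilon(M,u)=
\begin{cases}
\lceil k(u)/2\rceil-\mu(u)-1 & \text{if } u\in D,\\
\lceil k(u)/2\rceil-\mu(u) & \text{if } u\notin D,
\end{cases}
\qquad\quad
m(M)=\prod_{\text{links } e\in M}y_h(e)\ \prod_u x(u)^{\epsilon(M,u)}.
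\]
These are the exponents of \cite{Spe}, since $k-2\mu$ is the number of unused edges minus the number of used ones. A site which is not a face of $G$ has exponent $0$.

\subsection{The Main Theorem}

\begin{MTtwo}[Speyer]
Let $h$ be any height function.
\begin{enumerate}
\item For every $P\in\UU$ we have $f(P)=\sum_M m(M)$, summed over the matchings of $G_P$.
\item Distinct links of $\GG(h)$ have distinct labels.
\item If $P'\in\UU$ lies on or below the pyramid of $P$, then all vertices, edges and faces of $G_{P'}$ belong to $G_P$.
\end{enumerate}
\end{MTtwo}

\subsection{Some Basic Facts}

The last two parts are quickly settled.

\begin{proof}[Proof of parts 2 and 3]
As we move east along a row, $i+h(i,j)$ increases by $2$ across each link with an $a$-label and is constant across the others. The first index of that label is the mean of the values at the two ends, so no $a$-label repeats. For $c$, $b$ and $d$ use $i-h$, $j+h$ and $j-h$ in the same way.

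For part 3, the triangle inequality shows that the pyramid of $P'$ lies on or below that of $P$. So each closed face of $G_{P'}$ is a closed face of $G_P$, and the other inclusions follow.
\end{proof}

We also note that $p-h$ does not decrease along a link directed towards the apex. Hence each site of $D$ is joined to the apex within $D$, and each other site is joined to infinity outside $D$. So $G$ is connected and its bounded faces are exactly the closed faces. We shall see that each open face meets $G$ in a path of one or two edges. Thus $G$ is a graph with open faces in the sense of \cite{Spe}.

\section{Examples}\label{examples}

If $h$ takes only the values $0$ and $-1$, then every cell is a cross, $\GG(h)$ is a square grid, and $G_P$ is an Aztec diamond of order $n_0$.

For an example with wrenches we borrow $h(i,j)=|i+j|$ and $P=(3,1,0)$ from \cite{Spe}. Here $D=\{(0,0),(1,0),(1,-1)\}$. The graph has ten links and two wrench diagonals, both ending at $(1,0)$. Its four matchings are listed below, with indices written as subscripts. Three applications of (\ref{rec}) confirm that $f(P)$ is the sum of the four monomials.
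\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\text{labels of the links in } M & \text{face part of } m(M)\\ \hline
a_{3,0}\; c_{-1,0}\; a_{2,-1}\; c_{0,-1} & x_{1,1}\,x_{1,-2}/x_{1,-1}\\
a_{3,0}\; c_{-1,0}\; b_{1,0}\; d_{1,-2} & x_{1,1}\,x_{0,-1}\,x_{2,-1}/(x_{1,0}\,x_{1,-1})\\
b_{1,2}\; d_{1,-2}\; a_{1,0}\; c_{-1,0} & x_{2,0}\,x_{0,1}\,x_{0,-1}/(x_{1,0}\,x_{0,0})\\
b_{1,2}\; d_{1,-2}\; b_{0,1}\; d_{0,-1} & x_{2,0}\,x_{-1,0}/x_{0,0}
\end{array}
\]

\section{Proof: A Conserved Sum}\label{proof}

Fix $P$, and with it $p$, $D$ and $G$. Part 1 of the theorem is an identity of rational functions, so it suffices to prove it when all variables are positive real numbers. Then $f$ is positive. To simplify the notation, set $f=1$ at the points of $\LL$ below $\II$.

\subsection{Admissible Sets}\label{admissible}

Let $\Lambda$ be the finite set of links with an end in $D$, and let $\tilde h=\min(h,p)$, which is again a surface. We consider the surfaces $g$ with $\tilde h\le g\le p$. All of them agree with $p$ outside $D$. For $p$ itself every cell is a wrench; no level diagonal ends at the apex, and exactly two end at every other site.

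Call $K\subseteq\Lambda$ \emph{admissible for $g$} if it obeys the following rule at every cell:
\begin{quote}
A cross has exactly one side in $K$. A wrench has either no side in $K$, or exactly one on each of its two triangles.
\end{quote}
Let $\deg_K(u)$ be the number of links of $K$ ending at $u$. For a diagonal $\sigma$, let $s_K(\sigma)$ be the number of sides of its cell that lie in $K$. Define
\begin{equation}\label{eps}
\epsilon_g(K,u)=1-\deg_K(u)+\sum_\sigma\frac{s_K(\sigma)-1}{2},
\end{equation}
where $\sigma$ runs over \emph{all} level diagonals ending at $u$. If $K$ is admissible, a diagonal of a cross contributes $0$, so any such diagonal may be left out of the sum. Far from $D$ the right side is $1-\frac12-\frac12=0$. We may therefore define
\[
Z(g)=\sum_{K\text{ admissible for }g}\ \ \prod_{e\in K}y_g(e)\ \prod_u f(g(u),u)^{\epsilon_g(K,u)}.
\]
We shall show that $Z(\tilde h)$ is the sum over matchings, that $Z(g)$ does not depend on $g$, and that $Z(p)=f(P)$.

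\begin{Proposition}\label{bottom}
We have $Z(\tilde h)=\sum_M m(M)$, summed over the matchings of $G$.
\end{Proposition}

\begin{proof}
\emph{The graph.} If $v$ is a neighbor of $u\in D$, then $h(v)\le h(u)+1\le p(u)-1\le p(v)$. So $h=\tilde h$ on $D$ and its neighbors. In a cell with a corner $u\in D$, the two surfaces can therefore differ only at the opposite corner. Suppose that they do. Then $u$ is the only corner in $D$. The remaining two corners have equal heights, since otherwise they would determine the height of the opposite corner. For either surface, the cell then contributes to $G$ no diagonal and just one vertex, at which the two links bordering $u$ meet. Thus $G$ and its labels are unchanged if we build them from $\GG(\tilde h)$, and we do so from now on.

\emph{The matchings.} A cell with no corner in $D$ is a wrench with no side in $\Lambda$, so it always obeys the rule. On a wrench with a corner in $D$, the function $p-\tilde h$ is affine, nonnegative and not identically zero. It cannot vanish at both ends of a diagonal, so the wrench diagonal is an edge of $G$. Hence the vertices of $G$ are all the crosses and triangles in the cells with a corner in $D$. A matching covers a cross by one link, and it covers the two triangles of a wrench either by the diagonal or by one link each. So $M\mapsto K=M\cap\Lambda$ is a bijection from matchings to admissible sets.

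\emph{The exponents.} Suppose that $t$ wrench diagonals end at the site $u$, and that $t'$ of them are edges of $G$. Going around $u$, we meet a wrench diagonal exactly when we pass between two neighbors of different heights, so $t$ is $0$, $2$ or $4$. In (\ref{eps}), such a diagonal contributes $\frac12$ if it is an unused edge of $G$, and $-\frac12$ otherwise. Therefore
\[
\epsilon_{\tilde h}(K,u)=1+t'-t/2-\mu(u).
\]
If $u\in D$, then $t'=t$ and $k(u)=4+t$, so this equals $\epsilon(M,u)$.

Now let $u\notin D$, so that $\tilde h(u)=p(u)$. Call a neighbor $v$ \emph{inward} if $p(v)=p(u)+1$. There are one or two inward neighbors, and if two, they are consecutive around $u$. An inward neighbor is lower than $u$ if it lies in $D$, and higher if not. Every other neighbor has height $p(u)-1$ and lies outside $D$. The far end of a level diagonal from $u$ has height $p(u)$, so it lies in $D$ exactly when the diagonal runs between two inward neighbors. This gives three possibilities:
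\[
\begin{array}{l|ccc}
\text{inward neighbors in } D & t & t' & k(u)\\ \hline
\text{none} & 2 & 0 & 0\\
\text{one of two} & 2 & 1 & 2\\
\text{all} & 0 & 0 & 1\text{ or }2
\end{array}
\]
In each row $1+t'-t/2=\lceil k(u)/2\rceil$, so again $\epsilon_{\tilde h}(K,u)=\epsilon(M,u)$. (When $k(u)=2$, the two edges are sides of one cross or triangle, so they form a path in $G$.) Finally, every face of $G$ lies in $D$ or has a neighbor in $D$, and at such a site $f(\tilde h(u),u)=x(u)$.
\end{proof}

\subsection{Two Lemmas}

\begin{Lemma}\label{raise}
Let $\tilde h\le g\le p$, and let $u$ be a site with $g(u)<p(u)$ whose four neighbors are all higher than $u$. Let $g'$ be obtained from $g$ by adding $2$ to $g(u)$. Then $Z(g')=Z(g)$.
\end{Lemma}

\begin{proof}
Write $u=(i,j)$ and $n=g'(u)$. Then $u\in D$ and $(n,u)\in\UU$. Put $X=f(n-2,u)$ and $X'=f(n,u)$, and let $X_\rE,X_\rN,X_\rW,X_\rS$ be the values of $f$ at height $n-1$ over the four neighbors. Call the four links at $u$ \emph{inner}. They lie in $\Lambda$; we name them $\rE,\rN,\rW,\rS$, and write $\bar e$ for the one opposite to $e$. Set
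\begin{align*}
\omega_\rE&=a(i+n-1,j)\sqrt{X_\rN X_\rS}, & \omega_\rN&=b(i,j+n-1)\sqrt{X_\rE X_\rW},\\
\omega_\rW&=c(i-n+1,j)\sqrt{X_\rN X_\rS}, & \omega_\rS&=d(i,j-n+1)\sqrt{X_\rE X_\rW}.
\end{align*}
The edge variable in $\omega_e$ is $y_g(e)=y_{g'}(\bar e)$. All other links have the same labels for $g$ and $g'$. The recurrence (\ref{rec}) reads
\begin{equation}\label{short}
XX'=\omega_\rE\omega_\rW+\omega_\rN\omega_\rS .
\end{equation}
Fix a set $K_0\subseteq\Lambda$ with no inner links. We show that the sets $K=K_0\cup J$, with $J$ a set of inner links, contribute the same total to $Z(g)$ and to $Z(g')$.

\emph{Which $J$ occur.} In each of the four cells around $u$, the diagonal avoiding $u$ is level for both surfaces, and the diagonal through $u$ is level for exactly one. So each of these cells is a cross for one surface and a wrench for the other. No other cell changes. Both totals are zero unless $K_0$ obeys the rule at all other cells and has at most one side on each of these four, so assume this. If one of the four has $r$ sides in $K_0$, the rule asks it to have $r$ sides in $J$ when it is a wrench, and $1-r$ when it is a cross. Hence there is a set $T$ of cells around $u$ with the following property. The set $K$ is admissible for $g$ exactly when $J$ has one side on each cell of $T$ and none on the others, and it is admissible for $g'$ exactly when the same holds for the complement of $T$.

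\emph{Their weights.} Leave out of (\ref{eps}) all diagonals through $u$; we may, because they are level only in crosses. What remains is the same expression for $g$ as for $g'$. For $K=K_0$ its value at $u$ is $1$. Adding the link $\rE$ changes it by $-1$ at $u$, by $-1+\frac12+\frac12=0$ at the east neighbor, by $\frac12$ at the north and south neighbors, and nowhere else. The other inner links behave symmetrically. So, up to a common factor that depends only on $K_0$, an admissible $K$ contributes
\[
X\prod_{e\in J}\frac{\omega_e}{X}\quad\text{to } Z(g),
\qquad\qquad
X'\prod_{e\in J}\frac{\omega_{\bar e}}{X'}\quad\text{to } Z(g').
\]
A set $J$ with at most one side on each cell is empty, a single link, or a pair of opposite links. This leaves the following choices of $T$; for any other, both totals are zero.
\[
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{4pt}
\begin{array}{l|cc|cc}
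T & J\text{ for }g & \text{total} & J\text{ for }g' & \text{total}\\ \hline
\text{no cells} & \emptyset & X & \{\rE,\rW\},\{\rN,\rS\} & (\omega_\rE\omega_\rW+\omega_\rN\omega_\rS)/X'\\
\text{the two along } e & \{e\} & \omega_e & \{\bar e\} & \omega_e\\
\text{all four} & \{\rE,\rW\},\{\rN,\rS\} & (\omega_\rE\omega_\rW+\omega_\rN\omega_\rS)/X & \emptyset & X'
\end{array}
\]
By (\ref{short}), the two totals agree in every row.
\end{proof}

\begin{Lemma}\label{top}
We have $Z(p)=f(P)$.
\end{Lemma}

\begin{proof}
Every cell of $p$ is a wrench, so the empty set is admissible. By (\ref{eps}) its exponent is $1$ at the apex and $0$ elsewhere, so it contributes $f(P)$.

Suppose that a nonempty set $K$ is admissible, and choose $e\in K$ whose upper end $v$ is as low as possible. Of the two neighbors of $v$ in the directions perpendicular to $e$, at least one is lower than $v$. So $v$ is the highest corner of a cell with side $e$, and $e$ lies on the upper triangle of that wrench. The rule gives a link of $K$ on the lower triangle. Its upper end is lower than $v$, a contradiction.
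\end{proof}

\subsection{Proof of the Main Theorem}

Let $\tilde h\le g\le p$ with $g\ne p$. Among the finitely many sites with $g(u)<p(u)$, choose one with $g(u)$ least. By parity, $g(u)\le p(u)-2$. A lower neighbor $v$ would satisfy $g(v)\le p(u)-3<p(v)$, contrary to the choice of $u$. So Lemma~\ref{raise} applies at $u$, and it produces a surface $g'\le p$ for which $\sum(p-g')$ is smaller than $\sum(p-g)$. Starting from $\tilde h$, we reach $p$ after finitely many steps. Hence
\[
\sum_M m(M)=Z(\tilde h)=Z(p)=f(P),
\]
which completes the proof of the second statement.

The first statement follows. A matching is determined by its links, and distinct links have distinct labels. So the monomials $m(M)$ are distinct, and their edge exponents are $0$ or $1$. A closed face is bounded by a cycle of length $k\in\{4,6,8\}$, of which a matching uses at most $k/2$ edges, so its exponent lies between $-1$ and $3$. An open face has a path of one or two edges in $G$, so its exponent is $0$ or $1$. \qed

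\section{Some Final Observations}\label{final}

\subsection{Infinite Completions}

Lemmas~\ref{raise} and~\ref{top} use only that $\Lambda$ is finite and contains the links with an end in $D$. Enlarging $\Lambda$ to any other finite set therefore leaves $Z(\tilde h)$ equal to $f(P)$. All terms are positive, so no new terms can appear: every finite set of links that obeys the rule for $\tilde h$ is contained in $\Lambda$. This is Speyer's proposition that the infinite completion is frozen outside $G$. It is an ingredient of his first proof and a consequence of ours.

\subsection{Condensation}

Speyer's second proof gives information beyond the Main Theorem. It shows that the two products on the right of (\ref{rec}) have no monomial in common, and that their coefficients are powers of $2$. Our argument never compares two matchings, and we do not claim this refinement.

\end{document}
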